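\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Black hole initial data with prescribed horizon]{Higher dimensional black hole initial data with horizons of arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which manifolds and metrics occur as outermost apparent horizons of asymptotically flat manifolds with non-negative scalar curvature. We show that
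(i) an oriented boundary of dimension $n\ge5$, spin or totally non-spin and with any fundamental group, is such a horizon if its fundamental class vanishes in the homology of that group (connective $K$-homology in the spin case), which answers a question of Dahl and Larsson for several large classes of groups;
(ii) every closed embedded hypersurface of positive scalar curvature in $\R^{n+1}$, $n\ge4$, star-shaped or not, is isometric to such a horizon;
(iii) so is the product of any closed oriented manifold of positive scalar curvature with a flat $3$-torus.
In each case the ADM mass can be taken arbitrarily close to the bound in the Riemannian Penrose inequality.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Mantoulidis and Schoen \cite{MS} proved that every metric on $S^2$ with $\lambda_1(-\Delta+K)>0$ is induced on the outermost apparent horizon of an asymptotically flat $3$-manifold with non-negative scalar curvature and almost optimal mass. Their argument has two parts:
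\begin{enumerate}
\item[1)] A path from the given metric to a round one is turned into a cylinder of positive scalar curvature (PSC), along which the area slowly increases.
\item[2)] The round end of the cylinder is joined to a Schwarzschild manifold.
\end{enumerate}
The resulting mean convex foliation is what excludes other minimal surfaces.

In higher dimensions a horizon need not be a sphere. By Galloway and Schoen \cite{GS} and Galloway \cite{Gal}, an outermost horizon $\Sigma^n$ admits a PSC metric. The Penrose inequality reads
\[
m_{\mathrm{ADM}}\ge\tfrac12\left(\vol(\Sigma)/\omega_n\right)^{(n-1)/n},\qquad \omega_n=\vol(S^n);
\]
see Bray and Lee \cite{BL} for $n\le6$ and Bi and Zhu \cite{BZ} in general. Cabrera Pacheco and Miao \cite{CPM} extended the construction of \cite{MS} to PSC metrics on $S^3$ and to star-shaped PSC hypersurfaces of $\R^{n+1}$. Li and Mantoulidis \cite{LM} developed the collar method in all dimensions. They also treated Bray's weaker condition, which lets the horizon hide behind larger minimal hypersurfaces. After work of Schwartz \cite{Sch} on products of spheres, Dahl and Larsson \cite{DL} realized unit normal bundles of Euclidean submanifolds of codimension at least three as outermost horizons. They asked whether every closed bounding manifold with a PSC metric is one.

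We address this question for arbitrary fundamental groups. A complete, connected, asymptotically flat $(n+1)$-manifold with one end is an \emph{exterior region} if it has non-negative scalar curvature, its boundary is compact and minimal, and its interior contains no compact minimal hypersurface. Immersed and singular hypersurfaces count: we exclude all nonzero stationary $n$-varifolds with compact support in the interior. Exterior regions are orientable (Proposition \ref{necessary}), so ``bounding'' must be read in the oriented sense. We call $(\Sigma^n,g)$ \emph{realizable} if, for every $m>0$ with $\omega_n(2m)^{n/(n-1)}>\vol(g)$, there is an exterior region $M$ such that
\begin{enumerate}[(i)]
\item $\partial M$ is isometric to $(\Sigma,g)$, and
\item outside a compact set, $M$ is isometric to a spatial Schwarzschild manifold of mass $m$.
\end{enumerate}

Let $\Sigma^n$ be closed, connected and oriented, with fundamental group $\pi$. It is \emph{totally non-spin} if its universal cover is not spin. In that case let $[\Sigma]_\pi\in H_n(B\pi;\Z)$ be the image of the fundamental class. If $\Sigma$ is spin, let $[\Sigma]_\pi\in ko_n(B\pi)$ be the image of the fundamental class in connective real $K$-homology. Our results are the following.

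\begin{thm}\label{topology}
Let $\Sigma$ be a closed oriented manifold of dimension $n\ge5$ which bounds a compact oriented manifold. Suppose that each component $\Sigma_i$ is spin or totally non-spin, and that $[\Sigma_i]_\pi=0$. Then $\Sigma$ carries a realizable PSC metric.
\end{thm}

The condition $[\Sigma]_\pi=0$ is the one under which the theorem of Stolz and Jung provides a PSC metric \cite{RS,F1}. The theorem and its proof give a complete answer in the following cases.

\begin{coro}\label{classification}
Let $\Sigma$ be closed, connected and oriented, of dimension $n\ge5$, with fundamental group $\pi$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\Sigma$ is totally non-spin and $H_n(B\pi;\Z)$ is torsion-free;
\item $\Sigma$ is totally non-spin and $\pi$ is finite with periodic cohomology;
\item $\Sigma$ is spin and the assembly map $ko_n(B\pi)\to KO_n(C^*_r\pi)$ is injective, as it is for free groups, free abelian groups and orientable surface groups.
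\end{enumerate}
Then $\Sigma$ is the boundary of an exterior region if and only if it admits a PSC metric and bounds a compact oriented manifold.
\end{coro}

When $H_n(B\pi;\Z)\ne0$, case (a) uses the recent preprint \cite{OAI}. Nothing else depends on it. The next two theorems prescribe the metric.

\begin{thm}\label{hypersurfaces}
Let $n\ge4$. Every closed embedded hypersurface of $\R^{n+1}$ with positive scalar curvature is realizable with its induced metric.
\end{thm}

\begin{thm}\label{products}
Let $(X,g)$ be a closed oriented PSC manifold. Let $(B,h)$ be a closed Riemannian manifold of dimension at least $3$ which bounds a compact oriented manifold. If $g+h$ has positive scalar curvature, then $(X\times B,g+h)$ is realizable.
\end{thm}

Theorem \ref{hypersurfaces} drops both the star-shapedness and the spherical topology assumed in \cite[Theorem 1.2]{CPM}, at the price of allowing the mean convex slices to change topology. Theorem \ref{products} shows that after multiplication by a flat $3$-torus there is no further restriction on the topology or geometry of an oriented PSC horizon. We do not settle the question of Dahl and Larsson in full. The remaining cases are listed at the end of the paper.

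We replace the path in 1) by a chain of paths and surgeries, and show that a mean convex foliation of a PSC cobordism can cross each surgery. This combines the PSC traces of Gromov and Lawson \cite{GL}, Gajer \cite{Gaj} and Carr \cite{Carr} with the mean convex handles of Lawson and Michelsohn \cite{LawM}. The tool that joins them is a way of shrinking orbits, in the spirit of Lawson and Yau \cite{LY}, that keeps control of mean curvature. It then remains to find such chains. For Theorem \ref{hypersurfaces} they come from a Hessian equation solved by Caffarelli, Nirenberg and Spruck \cite{CNS}. For Theorem \ref{topology} we show that each of the manifolds behind the Stolz--Jung theorem can be cancelled against its mirror image.

Section \ref{sec-surgery} treats paths of metrics and surgery. Section \ref{sec-MS} carries out the Mantoulidis--Schoen construction along a chain. Section \ref{sec-chains} constructs the chains, and Section \ref{sec-proofs} contains the proofs of the theorems.

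\section{Paths of metrics and surgery}\label{sec-surgery}

From now on $n\ge4$. All $n$-manifolds are oriented, and $\overline\Sigma$ is $\Sigma$ with the opposite orientation. A \emph{PSC manifold} is a compact manifold with a PSC metric that is a product near the boundary. Two closed PSC manifolds are \emph{isotopic} if an orientation preserving diffeomorphism identifies their metrics with the ends of a smooth path of PSC metrics. Continuous paths suffice, by \cite[Proposition 2.1]{CPM}.

\subsection{Necks and surgeries}

\begin{lemma}\label{neck}
Let $(\Sigma_0,g)$ and $(U,h_\tau)$, $0\le\tau\le1$, be PSC manifolds with common boundary $Y$. Suppose $h_\tau$ is a smooth path inducing $\gamma_\tau$ on $Y$, with $\gamma_0=g|_Y$. Then there is a PSC metric $g^*$ on $\Sigma_0$, depending only on $g$ and $\{\gamma_\tau\}$, such that $g\cup h_0$ is isotopic to $g^*\cup h_1$.
\end{lemma}

\begin{proof}
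Let $\beta:[0,1]\to[0,1]$ be smooth, $0$ near $0$ and $1$ near $1$. For large $\Lambda$, all the metrics $\Lambda^2ds^2+\gamma_{\tau\beta(s)}$ on $[0,1]\times Y$ are PSC \cite{Gaj}. Insert this neck between $g$ and $h_\tau$. For $\tau=0$ this only lengthens a collar.
\end{proof}

Fix a concave function $v$ on $[0,2]$ with $v=\sin t$ near $0$ and $v=1$ near $2$, as in \cite[\S2.3]{EF}. The \emph{torpedo} $\T^q$ is the disc $D^q$ with the metric $dt^2+v(t)^2g_{S^{q-1}}$. It has non-negative sectional curvature, and is PSC if $q\ge3$. We use the following form of the Gromov--Lawson theorem, due to Chernysh.

\begin{thm}[{\cite[\S1]{EF}}]\label{chernysh}
Let $S^{p-1}\times D^q$, $q\ge3$, be embedded with codimension zero in the interior of a compact manifold. Consider the space of PSC metrics with a fixed boundary metric. The inclusion of the subspace of metrics which restrict to $S^{p-1}\times\T^q$ is a weak homotopy equivalence.
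\end{thm}

Let $p+q=n+1$. A \emph{surgery of type $(p,q)$} on a closed PSC manifold replaces an isometric copy of $S^{p-1}\times\T^q$ by $\T^p\times S^{q-1}$, respecting orientations. We call these two pieces the \emph{models}. Both are PSC, since $\max(p,q)\ge3$. Type $(0,n+1)$ adds a round sphere, and the inverse of type $(p,q)$ is type $(q,p)$. We write $\sim$ for the equivalence relation generated by isotopies and surgeries.

\subsection{Shrinking spheres}

Let $\xi\to Z$ be a Euclidean vector bundle of rank $k+1\ge3$ with a metric connection. Write its points as $(z,x)$, $x\in\xi_z$. Let $U$ be a compact domain or hypersurface in $\xi$, of dimension at most $n+1$, defined by conditions on $z$ and $|x|^2$. It is a union of $k$-spheres in the fibers and points of the zero section. A metric on $U$ is \emph{adapted} if, off the zero section,
\[
h=\bar h+\rho^2\sigma .
\]
Here $\bar h$ and $\rho$ are a metric and a function on the space of these spheres, and $\sigma$ is the unit round metric along the spheres, extended by zero on the horizontal distribution. For a trivial connection, adapted means $O(k+1)$-invariant. For a fixed connection the adapted metrics form a convex set.

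For $0<\veps\le\infty$ put
\[
h_\veps=\bar h+\phi(\rho)^2\sigma,\qquad \phi(\rho)=\rho\,(1+\rho^2/\veps^2)^{-1/4}.
\]
Both $\rho^2/|x|^2$ and $|x|^4\sigma$ are smooth, and $\rho^2-\phi^2$ is $\rho^4$ times a smooth function of $\rho^2$ and $\veps^{-2}$. Hence $h_\veps$ is a smooth metric on $U$. It depends smoothly on $\veps^{-2}$, equals $h$ at points of the zero section, and $h_\infty=h$. The operation preserves product collars. We call $h$ \emph{dominated} if $h_\veps$ is PSC for all $\veps\in(0,\infty]$. Put $\kappa=(1-|d\rho|^2)/\rho^2$.

\begin{lemma}\label{shrink}
\begin{enumerate}[(i)]
\item For a compact family of connections and adapted metrics, all the $h_\veps$ are PSC when $\veps$ is small.
\item Let $c_n=\frac12(n+1)^{-2}$. If the connection is flat, $h$ is PSC, and the sectional curvatures of $h$ are at least $-c_n\kappa$, then $h$ is dominated. In particular the models are dominated.
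\item The connection metrics on the disc and sphere bundles of $\xi$, with fibers $\delta^2\T^{k+1}$ and $\delta^2g_{S^k}$, are dominated for small $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A calculation gives $\phi''\le0$ and
\begin{equation}\label{theta}
\theta:=\frac{\rho\phi'}{\phi}\in[\tfrac12,1],\qquad
\frac{1-\phi'^2}{\phi^2}\ge\frac1{\phi^2}-\frac1{\rho^2}
=\frac{1}{\veps(\veps+\sqrt{\veps^2+\rho^2})}=:\lambda_\veps .
\end{equation}
By O'Neill's formula \cite[9.37]{Besse},
\[
R(h_\veps)=\bar R-2k\frac{\bar\Delta\phi}{\phi}+k(k-1)\frac{1-|d\phi|^2}{\phi^2}-|A|^2,
\]
where $|A|^2\le C\phi^2$, and $C=0$ for a flat connection. Therefore
\begin{equation}\label{scal}
R(h_\veps)\ge\bar R-2k\theta\frac{\bar\Delta\rho}{\rho}+k(k-1)\theta^2\kappa+k(k-1)\lambda_\veps-C\rho^2 .
\end{equation}
In a local trivialization, let $h^0$ be the smooth metric given by $\bar h$, $\rho$ and the trivial connection. The sectional curvatures of $\bar h$, the numbers $-\bar\nabla^2\rho(e,e)/\rho$ for unit vectors $e$, and $\kappa$ are all sectional curvatures of $h^0$. So the first three terms in \eqref{scal} are bounded, while $\lambda_\veps\to\infty$ uniformly as $\veps\to0$. This proves (i).

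In (ii) we have $\kappa\ge0$. The first two terms add up to at least $-(n+1)^2c_n\kappa$, and the third is at least $\kappa/2$. In (iii), $\bar R$ is bounded, $\bar\Delta\rho\le0$, and $\kappa$ is at least a positive constant times $\delta^{-2}$. All the bounds extend to the zero section by continuity.
\end{proof}

\subsection{Surgery along a submanifold}

\begin{prop}\label{submanifold}
Let $Z$ be compact with boundary $N$, possibly empty. Let $\xi\to Z$ have rank at least $3$ and oriented total space of dimension $n+1$. Let $h$ and $h'$ be dominated metrics on $D(\xi|_N)$ and $S(\xi)$ which are the same product near the common boundary. Then, for any PSC manifold $\Sigma_0$ with this boundary,
\[
\Sigma_0\cup D(\xi|_N)\ \sim\ \Sigma_0\cup S(\xi).
\]
In particular, $S(\xi)\sim\emptyset$ if $Z$ is closed.
\end{prop}

\begin{proof}
Choose functions $r_t$ on $Z$, $0\le t\le1$, equal to $1$ near $N$, such that $\{r_0\ge0\}$ is a collar of $N$ and $r_1\equiv1$. The sets $U_t=\{|x|^2=r_t(z)\}$ run from $D(\xi|_N)$ to $S(\xi)$. Using a Morse function on $Z$, we arrange that $U_t$ is smooth except at finitely many times. At each of these, $\{r_t\ge0\}$ gains one handle, and near that time $r_t$ changes only in a small ball.

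Give each smooth $U_t$ an adapted metric equal to $h$ near the boundary, and shrink it. By Lemma \ref{shrink}(i), for small $\veps$ the result is PSC. Its isotopy class relative to the boundary does not depend on the metric or the connection, and is constant between exceptional times. Apply Lemma \ref{neck} to the paths $h_{\veps'}$ and $h'_{\veps'}$, $\infty\ge\veps'\ge\veps$, which agree on the boundary. It shows that the two manifolds in the statement are isotopic to $\Sigma_0^*\cup U_0$ and $\Sigma_0^*\cup U_1$, with shrunk metrics and the same $\Sigma_0^*$.

It remains to cross an exceptional time, with a handle of index $p$. Trivialize $\xi$ and the connection over the ball. Then $U_t$ changes by replacing $S^{p-1}\times D^q$ with $D^p\times S^{q-1}$, where $q=n+1-p\ge k+1$. The spheres in these pieces are the orbits of $O(k+1)\subset O(q)$. Choose the adapted metrics before and after to be the models on these pieces and to agree elsewhere. The models are dominated. So by Lemma \ref{neck} their shrinking can be undone, by isotopies which leave the same metric on the two complements. The resulting manifolds differ by a surgery of type $(p,q)$.
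\end{proof}

\section{The Mantoulidis--Schoen construction along a chain}\label{sec-MS}

A function $f$ on a Riemannian manifold is \emph{mean convex} at a point if $\tr_P\nabla^2f>0$ for every hyperplane $P\subset\ker df$. At a regular point this says that the level set has positive mean curvature. We call $f$ \emph{weakly mean convex} if these traces are non-negative at regular points and positive at critical points. If the metric is multiplied by $e^{2w}$, then for a $j$-plane $P\subset\ker df$ the trace becomes
\begin{equation}\label{conformal}
e^{-2w}\left(\tr_P\nabla^2f+j\langle dw,df\rangle\right).
\end{equation}

Following the terminology of \cite{LM}, we call an oriented PSC cobordism $W$ from $\Sigma_-$ to $\Sigma_+$ \emph{monotone} if it carries a weakly mean convex function $f:W\to[a,b]$ with $f^{-1}(a)=\Sigma_-$ and $f^{-1}(b)=\Sigma_+$, such that $f-a$ and $b-f$ are the distance to the boundary near $\Sigma_-$ and $\Sigma_+$. Monotone cobordisms can be concatenated.

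We call $W$ a \emph{step} if it also contains a Riemannian product $\Sigma_0\times[a,b]$ on which $f$ is the projection. Here $\Sigma_0\subset\Sigma_-$ is a compact domain, with a product collar, that meets every component of $\Sigma_-$. A closed PSC manifold is \emph{reducible} if it is empty, or if a finite chain of isotopies and steps leads from it to the round sphere.

\subsection{A mean convex handle}

For $(y,x)\in\R^p\times\R^q$ put $f=|x|^2-|y|^2$ and $s=|x||y|$, and let
\[
W_{p,q}=\{|f|\le1,\ s\le1\}.
\]
Its bottom $\{f=-1\}$ is $S^{p-1}\times D^q$, its top $\{f=1\}$ is $D^p\times S^{q-1}$, and its side $\{s=1\}$ is $S^{p-1}\times S^{q-1}\times[-1,1]$. The Euclidean gradient lines of $f$ preserve $s$ and give collars of the top and bottom.

\begin{lemma}\label{handle}
Let $p\ge1$ and $q\ge2$. There is an $O(p)\times O(q)$-invariant metric $h$ on $W_{p,q}$ such that:
\begin{enumerate}[(i)]
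\item $h=ds^2+df^2+g_{S^{p-1}}+g_{S^{q-1}}$ near the side, and $h=df^2+h_\pm$ near the top and bottom;
\item $f$ is weakly mean convex for $h$, and for every $h_\veps$ obtained by shrinking the $O(p)$-orbits (if $p\ge3$) or the $O(q)$-orbits (if $q\ge3$).
\end{enumerate}
\end{lemma}

\begin{proof}
Shrinking multiplies the eigenvalues of $\nabla^2f$ along the orbits by the number $\theta$ of \eqref{theta}, and leaves the others unchanged. Let $O$ be the tangent space of the orbit, with $O=0$ if we do not shrink. At regular points it therefore suffices to make
\[
H_\theta=\tr_{\ker df}\nabla^2f-(1-\theta)\tr_O\nabla^2f
\]
non-negative for all $\theta\in[\frac12,1]$.

Start with an invariant metric which has the form (i) on $\{s\ge\frac12\}$ and on $\{|f|\ge\frac12\}$, and equals $|dx|^2+4p|dy|^2$ near the origin. On these collars $H_\theta=0$. Near the origin the eigenvalues of $\nabla^2f$ are $2$, taken $q$ times, and $-\frac1{2p}$, taken $p$ times. If some are multiplied by $\theta$, the trace over any hyperplane is still at least $q-1-\frac12>0$.

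Now multiply the metric by $e^{2w}$, where $w=K\eta(s)\zeta(f)$. Here $\eta\ge0$ equals $1$ for $s\le\frac12$ and $0$ for $s\ge\frac34$. The function $\zeta$ is non-decreasing, with $\zeta'=1$ on $[-\frac12,\frac12]$, zero on $[-1,-\frac34]$, and constant on $[\frac34,1]$. Then
\[
\langle dw,df\rangle=K\eta\zeta'|df|^2\ge0 .
\]
By \eqref{conformal}, $e^{2w}$ times the new $H_\theta$ exceeds the old one by at least $\frac12\langle dw,df\rangle$. Away from the collars and from a neighborhood of the origin, $\eta\zeta'=1$ and $|df|$ is bounded below. So $H_\theta\ge0$ everywhere for large $K$. The condition at the origin is unaffected.

On $\{f\ge\frac34\}$ the metric is now $e^{2w}df^2+h_+$, with $h_+$ independent of $f$. Change the coefficient of $df^2$ invariantly so that it is $1$ near $f=1$, keeping it equal to $1$ near the side. The level sets there remain totally geodesic, also after shrinking.
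\end{proof}

\begin{prop}\label{invariance}
If $\Sigma\sim\Sigma'$ and $\Sigma'$ is reducible, then so is $\Sigma$. Disjoint unions and mirror images of reducible manifolds are reducible.
\end{prop}

\begin{proof}
It suffices to treat the case where $\Sigma'$ is obtained from $\Sigma$ by one surgery, of any type $(p,q)$.

Suppose $p\ge1$ and $q\ge2$. Shrink the metric of Lemma \ref{handle} along orbits of dimension at least $2$. For small $\veps$ it is PSC. Its bottom and top are isotopic, relative to the boundary, to the shrunk models, by Lemma \ref{shrink}(i) applied to linear paths. By Lemma \ref{neck}, $\Sigma$ and $\Sigma'$ are isotopic to $\Sigma_0^*\cup(h_-)_\veps$ and $\Sigma_0^*\cup(h_+)_\veps$, with the same $\Sigma_0^*$. Gluing $\Sigma_0^*\times[-1,1]$ to the side of $W_{p,q}$ gives a step from the first to the second. So $\Sigma$ is reducible.

Suppose $q=1$. Then $\Sigma$ is obtained from $\Sigma'$ by a surgery of type $(1,n)$. By Theorem \ref{chernysh} and the disc theorem, the isotopy class of the result of such a surgery depends only on the isotopy class of $\Sigma'$ and on the components containing the two discs. We induct on the number of steps in a chain for $\Sigma'$.

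If there is a first step, isotope the metric on its product part $\Sigma_0$ relative to the boundary, perform the surgery inside $\Sigma_0$, and multiply by $[a,b]$. This gives a step from a manifold isotopic to $\Sigma$. It ends at the result of a surgery of type $(1,n)$ on the next manifold of the chain, which is reducible by induction.

If there is no step, we may take $\Sigma'$ to be the double of $\T^n$. Then $\Sigma$ is isotopic to the product of $S^1$ with the double of $\T^{n-1}$. A surgery of type $(2,n-1)$ turns this into the sphere
\[
S^1\times\T^{n-1}\ \cup\ \T^2\times S^{n-2}.
\]
This metric and the round one are both $O(n-1)$-invariant and dominated, so they are isotopic by Lemma \ref{shrink}(i). By the first case, $\Sigma$ is reducible.

Finally, if $A\ne\emptyset$, then $A\sqcup S^n$ and $A$ are related by isotopies and a surgery of type $(1,n)$. If $A=\emptyset$, both are reducible. This covers $p=0$ and $q=0$. For a union $A\sqcup A'$, run the chain of $A$, with products on $A'$, and use $S^n\sqcup A'\sim A'$. The claim about mirror images is clear.
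\end{proof}

\subsection{Gluing to the Schwarzschild metric}

\begin{prop}\label{realize}
A non-empty reducible manifold $(\Sigma,g)$ is realizable.
\end{prop}

\begin{proof}
Suppose two isotopic metrics give each component the same volume. Rescaling and applying Moser's argument as in \cite[Lemma 4.1]{CPM}, we join them by a path $g_t$ with constant volume form, constant near its ends. For large $\Lambda$, the metric $\Lambda^2dt^2+g_t$ is PSC and has minimal slices. It is therefore a monotone cobordism.

Next we show that a step can be made to cost little volume. Suppose its bottom is isotopic to $(\Sigma,g)$, and let $\eta>0$. Rescale the step so that its top has volume less than $\eta$, and each bottom component is smaller than the corresponding component of $(\Sigma,g)$. By Theorem \ref{chernysh}, we can isotope $\Sigma_0$, relative to its boundary, so that it contains a torpedo in each component of $\Sigma$. We can then lengthen these torpedoes. Along this isotopy the volume of each component takes every larger value, so we can match the volumes of $(\Sigma,g)$. Change the product part of the step accordingly. The new top is isotopic to the old one and has volume less than $\vol(g)+\eta$.

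Applying these two remarks along the chain, we get a monotone cobordism $(W,G,f)$ from $(\Sigma,g)$ to a round sphere of radius less than $r_m=(2m)^{1/(n-1)}$. It is connected, because $f$ has no interior local maximum. Normalize $f$ so that it vanishes on $\Sigma$, and replace $G$ by $e^{2\delta f^2}G$. For small $\delta>0$ this metric is PSC, induces $g$ on $\Sigma$, and has $\Sigma$ as a minimal boundary. By \eqref{conformal}, $f$ is now mean convex wherever $f>0$.

Near the top the metric has the form
\[
\frac{dr^2}{1-2\mu(r)r^{1-n}}+r^2g_{S^n},
\]
where $r<r_m$ is an increasing function of $f$. The scalar curvature of such a metric is $2n\mu'r^{-n}$. So near the top, $\mu'>0$ and $\mu<\frac12r^{n-1}<m$. Extend $\mu$ to a smooth non-decreasing function with $\mu<\frac12r^{n-1}$ and $\mu=m$ for large $r$. Extend $f$ as a proper function of $r$ with positive derivative. We obtain a manifold $M$ with non-negative scalar curvature which is Schwarzschild outside a compact set, and $f$ is mean convex on its interior.

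Suppose a nonzero stationary varifold has compact support in the interior, and let $c>0$ be the maximum of $f$ on its support. By compactness there is $L$ such that
\[
\tr_P\nabla^2f+L\,|df|_P|^2>0
\]
for all hyperplanes $P$ over $\{c/2\le f\le c\}$. Take $c_0<c$ close to $c$, and put $\chi(t)=e^{-1/(t-c_0)}$ for $t>c_0$ and $\chi=0$ otherwise. Then $\chi'\ge L\chi$ on $[c_0,c]$. The field $\chi(f)\nabla f$ has non-negative divergence along every hyperplane over the support, and positive divergence where $f>c_0$. This contradicts stationarity.
\end{proof}

\begin{remark}
Attaching a mirror image of $W$, capped by a torpedo, fills in $\partial M$ with positive scalar curvature. The maximum principle applied to $f$ shows that $\Sigma$ is then the boundary of the trapped region. This is the setting of \cite{DL}.
\end{remark}

\section{Reducible manifolds}\label{sec-chains}

\subsection{Hypersurfaces of Euclidean space}

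Let $\Gamma_j$ be the cone of quadratic forms whose first $j$ elementary symmetric functions are positive. It is open and convex, and the restriction of a form in $\Gamma_j$ to a hyperplane lies in $\Gamma_{j-1}$. In particular, a form in $\Gamma_3$ has at least three positive eigenvalues. By the Gauss equation, if $D^2u\in\Gamma_3$ then all regular level sets of $u$ are PSC.

\begin{prop}\label{euclidean}
A closed, connected, embedded PSC hypersurface $\Sigma\subset\R^{n+1}$ satisfies $\Sigma\sim\emptyset$.
\end{prop}

\begin{proof}
Let $\Sigma=\partial\Omega$. Its mean curvature is positive \cite[Lemma 3.1]{CPM}, so its second fundamental form lies in $\Gamma_2$. By \cite[Theorem 3]{CNS}, there is $u\in C^\infty(\overline\Omega)$ with
\[
\sigma_3(D^2u)=1,\qquad D^2u\in\Gamma_3,\qquad u|_\Sigma=0 .
\]
By the Hopf lemma, $u<0$ in $\Omega$ and $Du\ne0$ on $\Sigma$. After a small perturbation in the interior, $u$ is a Morse function with distinct critical values, quadratic near each critical point, and still $D^2u\in\Gamma_3$. Level sets not separated by a critical value are isotopic. So it suffices to cross one critical point, which we place at the origin. Let its value be $c$ and its index $p$. Then $q=n+1-p\ge3$.

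Let $\R^p\times\R^q\ni(y,x)$ be the splitting into negative and positive eigenspaces, and let $a>0$ be small. The segment $Q_\tau$ from the quadratic part of $u$ to $|x|^2-a|y|^2$ consists of nondegenerate forms in $\Gamma_3$. Near the origin, replace $u(z)$ by $c+Q_{\tau(|z|)}(z)$, where $\tau$ varies slowly as a function of $\log|z|$. This keeps $D^2u$ in $\Gamma_3$ and creates no critical point. After a dilation we may assume that $u=c+|x|^2-a|y|^2$ on the ball of radius $4$. If $p=0$, the level set simply gains a round sphere. Suppose $p\ge1$.

Let $\chi(y)$ be a cut-off function, equal to $1$ near $0$ and supported in $|y|<1$. For $0<\delta\ll a$, the level sets $u=c\pm\delta$ are isotopic to the hypersurfaces $\Sigma_\pm$ which are given in the ball by
\[
|x|^2=r_\pm(y):=a|y|^2\pm\delta\chi(y)
\]
and agree with $\{u=c\}$ elsewhere. Indeed, the change is $C^2$-small and takes place away from the origin.

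We have $|D^2r_\pm|\le3a$. Let $\ell$ be the length of the gradient of $|x|^2-r_\pm(y)$. In the ball, the principal curvatures of $\Sigma_\pm$ lie in $[-3a/\ell,\,2/\ell]$, and they equal $2/\ell$ along the $O(q)$-orbits. So $\kappa=4/\ell^2$, and all sectional curvatures are at least $-\frac32a\kappa$.

On $1\le|y|\le2$, both metrics equal $\bar h+a\psi^2g_{S^{q-1}}$, where $\bar h$ and $\psi$ are smoothly bounded independently of $a$. Deform $\bar h$ and $\psi$ inside this region, within a compact family independent of $a$, until the metric is a product near $|y|=\frac32$. During the deformation $\kappa$ is of order $1/a$, while the sectional curvatures of $\bar h$ and the mixed ones stay bounded. For small $a$, the deformation is therefore an isotopy, and both metrics are dominated on $|y|\le\frac32$ by Lemma \ref{shrink}(ii). Proposition \ref{submanifold}, for the trivial bundle over $Z=D^p$, gives $\Sigma_-\sim\Sigma_+$.
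\end{proof}

\subsection{Fiber bundles}

Let $F$ be a closed oriented PSC manifold on which a compact Lie group acts by orientation preserving isometries. Let $E\to B$ be an $F$-bundle with this structure group over an oriented base. A metric on $B$ and a connection determine \emph{bundle metrics} on $E$, with totally geodesic fibers $\veps^2g_F$. Their scalar curvature is $\veps^{-2}R_F+O(1)$ over compact sets \cite[9.70]{Besse}.

\begin{prop}\label{bundles}
Let $(\Sigma,g_\veps)$ be a family of closed PSC manifolds. Suppose that an open subset of $\Sigma$ is such a bundle $E\to B$, with $\dim B\ge3$, and that $g_\veps$ is there the bundle metric of a fixed base metric and connection. Let $B'$ be joined to $B$ by an oriented cobordism which is a product outside a compact set and over which the bundle extends. Form $\Sigma'$ by replacing $E$ with the bundle over $B'$, with a bundle metric that is unchanged outside a compact set. Then, for small $\veps$, $\Sigma$ is reducible if and only if $\Sigma'$ is.
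\end{prop}

\begin{proof}
For small $\veps$, changing the base metric or the connection on a compact set is an isotopy. So we may assume that the cobordism has one handle, of type $(p,q)$ with $p+q=\dim B+1\ge4$, and that the connection is trivial over the handle.

If $q\ge3$, choose the base metrics so that $\Sigma'$ arises by replacing $F\times S^{p-1}\times\T^q$ with $F\times\T^p\times S^{q-1}$. Both are dominated with respect to $O(q)$, since shrinking affects only the last factor. Proposition \ref{submanifold}, with $Z=F\times D^p$, gives $\Sigma\sim\Sigma'$. The case $p\ge3$ is symmetric.

Otherwise $p=q=2$. Choose the base metrics to be $h_\pm$ from Lemma \ref{handle}. The function $f$ is weakly mean convex on the PSC product $(F,\veps^2g_F)\times W_{2,2}$. At critical points this holds because $\Delta f>0$ there. Gluing a product to the side gives a step from $\Sigma$ to $\Sigma'$. The same argument applies in the other direction.
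\end{proof}

Call a closed PSC manifold $E$ \emph{invertible} if $E\sqcup\overline E$ is reducible.

\begin{coro}\label{closed-bundles}
Let $B$ be closed, with $\dim B\ge3$, and give $E$ a bundle metric with small fibers. Then $E$ is invertible. If $B$ bounds an oriented manifold over which the bundle extends, then $E$ is reducible.
\end{coro}

\subsection{Unions of two disc bundles}

Bases of dimension at most $2$ need another argument. Below, $E\times S^0$ means $E\sqcup\overline E$.

\begin{lemma}\label{two-discs}
Let $E=D(\xi_1)\cup_YD(\xi_2)$ be closed and oriented, where $\xi_i\to N_i$, the rank of $\xi_1$ is $d\ge2$, the rank of $\xi_2$ is at least $3$, and $N_1$ is PSC. Suppose that the two connection metrics on $Y$ with small round fibers are joined by a path of PSC metrics. Let $j\in\{1,2\}$ and $\dim E+j-1=n$. Then $E$ has a PSC metric for which $E\times S^{j-1}$ is reducible.
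\end{lemma}

\begin{proof}
Give the disc bundles connection metrics with torpedo fibers scaled by a small $\delta$. They are PSC; for $d=2$ this uses that $N_1$ is PSC. Join them by the neck of the given path. Scale $S^{j-1}$ and $\T^j$ by $\delta$ as well.

Proposition \ref{submanifold}, for the pull-back of $\xi_2$ to $N_2\times\T^j$, replaces $D(\xi_2)\times S^{j-1}$ by $Y\times\T^j$. By Lemma \ref{neck}, the result is isotopic to
\[
D(\xi_1)\times S^{j-1}\ \cup\ Y\times\T^j ,
\]
where $Y$ now has the first of its two metrics. This is a connection metric on $S(\xi_1\oplus\R^j)$, with fiber
\[
\delta^2\left(dt^2+v_1(t)^2g_{S^{d-1}}+v_2(t)^2g_{S^{j-1}}\right).
\]
Here $v_1$ and $v_2$ are concave, $v_1$ is non-decreasing and $v_2$ is non-increasing. These properties imply non-negative sectional curvature, and they persist under linear interpolation with the warping functions of a round sphere. Since $N_1$ is PSC and $\delta$ is small, this interpolation is an isotopy of the total space. It ends at a connection metric with small round fibers of dimension $d+j-1\ge2$. By Lemma \ref{shrink}(iii) and Proposition \ref{submanifold}, that manifold is equivalent to $\emptyset$.
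\end{proof}

By a \emph{$\PP^2$-bundle} we mean the total space of a $\CP^2$- or $\HP^2$-bundle over a closed oriented base, whose structure group is the isometry group of the fiber.

\begin{coro}\label{generators}
\begin{enumerate}[(i)]
\item Every $\PP^2$-bundle of dimension $n$ has an invertible metric.
\item If $E$ is a $\PP^2$-bundle of dimension $n-1$, then $E\times S^1$ has a reducible metric.
\item Every lens space of dimension $n\ge5$ has an invertible metric. So does the standard quotient $S^n/Q$, $n=4j+3\ge7$, by a generalized quaternion group.
\end{enumerate}
\end{coro}

\begin{proof}
Let $B$ be the base. If $\dim B\ge3$, then (i) and (ii) follow from Corollary \ref{closed-bundles}, because $B\times S^1$ bounds $B\times D^2$.

If $\dim B\le2$, the bundle has a section, since the fiber is simply connected. So the structure group reduces to the stabilizer of a point. The fiber is equivariantly the union of the normal disc bundle of a projective line and a ball around that point. This gives $E=D(\xi_1)\cup D(\xi_2)$, where $N_1$ is an $S^2$- or $S^4$-bundle over $N_2=B$, and $Y$ is an $S^3$- or $S^7$-bundle over $B$. The Berger metrics obtained by shrinking the Hopf fibers of the round sphere are invariant, and their scalar curvature has a uniform positive lower bound. Take the metric on $B$ large. Then $N_1$ is PSC, and the fiberwise Berger metrics give the path required in Lemma \ref{two-discs}.

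For (iii), write the manifold as $S(V_1\oplus V_2)/G$, where $V_2$ is a summand of dimension $2$ or $4$ and $\dim V_1\ge4$. It is the union of flat disc bundles over $N_i=S(V_i)/G$. On $Y=(S(V_1)\times S(V_2))/G$, all products of round metrics are PSC. So Lemma \ref{two-discs} applies.
\end{proof}

\subsection{Manifolds covered by products}

Let $P_1,\dots,P_l$ be $\PP^2$-bundles with fixed PSC metrics, and write $P_I=\prod_{i\in I}P_i$. A \emph{$\mathcal P$-manifold} is a closed oriented manifold $E$ with a smooth partition of unity $\chi=(\chi_1,\dots,\chi_l)$ and diffeomorphisms
\[
A_I:=\{\chi_i>0\text{ for all }i\in I\}\ \cong\ P_I\times B_I\qquad(I\ne\emptyset).
\]
We require that, for $J\subset I$, the inclusion $A_I\subset A_J$ is the identity of $P_J$ times an embedding of $P_{I\setminus J}\times B_I$ in $B_J$. We also require that on each $A_I$ all the $\chi_j$ are pulled back from $B_I$. Structures of this kind were used by F\"uhring \cite{F1}. The scaling in the next proof goes back to Cheeger and Gromov \cite{CG}.

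\begin{prop}\label{P-manifolds}
Every $\mathcal P$-manifold of dimension $n$ has an invertible metric.
\end{prop}

\begin{proof}
If $\dim P_j\ge n-2$, then $A_j$ meets no other $A_i$, since $\dim P_i\ge4$. So $A_j$ is a union of components of $E$. It is a $\PP^2$-bundle, and Corollary \ref{generators} applies to it. We may thus assume that $\dim B_j\ge3$ for all $j$.

Put $\delta=1/(4l)$. Choose metrics $h_I=\sum_{i\in I}g_{P_i}+g_{B_I}$ on $A_I$. Average them with a partition of unity, made of functions of $\chi$, subordinate to the sets
\[
\{\chi_i>\delta/2\text{ for }i\in I,\quad \chi_j<\delta\text{ for }j\notin I\}.
\]
On $\{\chi_i>\delta\}$, the resulting metric $h$ is the product of $g_{P_i}$ with a metric on the base.

By \emph{weights} we mean functions $\nu_1,\dots,\nu_l\ge0$ of $\chi$, with sum $1$, such that $\nu_i$ is supported in $\{\chi_i>\delta\}$. They form a non-empty convex set. Let $h^\nu_\veps$ be obtained from $h$ by multiplying each $g_{P_i}$ by $\veps^{2\nu_i}$. This is locally a multiply warped product, with scalar curvature
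\begin{equation}\label{multiwarp}
\sum_{i:\,\chi_i>\delta}\veps^{-2\nu_i}R_{P_i}+O(\log^2\veps).
\end{equation}
At each point some $\nu_i\ge1/l$. So for small $\veps$ the metric is PSC, and its isotopy class does not depend on $\nu$.

Let $\beta\ge0$ be a smooth function which vanishes exactly on $[0,3\delta]$ and is at least $1$ on $[4\delta,1]$. Put
\[
u_j=1-\sum_{i\le j}c_i\beta(\chi_i),\qquad E_j=\{(z,t)\in E\times\R:\ t^2=u_j(z)\}.
\]
Using Sard's theorem, choose $c_1,c_2,\ldots>1$ in turn so that $0$ is a regular value of each $u_j$. Then $E_0=E\sqcup\overline E$ and $E_l=\emptyset$. Each $u_j$ is a function of $\chi$, so $E_j$ inherits the product structures. Hence \eqref{multiwarp} also holds for the metric induced on $E_j$ by $h_\veps^\nu+dt^2$. For small $\veps$ this metric is PSC, with isotopy class independent of $\nu$.

To compare $E_{j-1}$ and $E_j$, choose weights with $\nu_j=1$ on $\{\chi_j\ge2\delta\}$. Over $\{\chi_j>2\delta\}$, both manifolds are products of $(P_j,\veps^2g_{P_j})$ with hypersurfaces of $B_j\times\R$, whose metrics are independent of $\veps$. The two manifolds agree outside the compact set $\{\chi_j\ge3\delta\}$. The equation
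\[
t^2=(1-\tau)u_{j-1}+\tau u_j,\qquad 0\le\tau\le1,
\]
defines an oriented cobordism between these hypersurfaces, which is a product outside a compact set. By Proposition \ref{bundles}, $E_{j-1}$ is reducible if $E_j$ is. Therefore $E_0$ is reducible.
\end{proof}

\section{Proofs of the theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{hypersurfaces}]
Each component is reducible by Propositions \ref{euclidean} and \ref{invariance}, and so is their union. Apply Proposition \ref{realize}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
Since $R_g>0$, the metrics $\veps^2g+h$, $0<\veps\le1$, are all PSC. Apply Corollary \ref{closed-bundles} to the trivial bundle, and then Proposition \ref{realize}.
\end{proof}

For Theorem \ref{topology} we need results from bordism theory. Let $(\Omega_*,\mathsf k_*)$ stand for $(\Omega^{SO}_*,H_*(\,\cdot\,;\Z))$ or for $(\Omega_*^{Spin},ko_*)$. In the second case all representatives are spin.

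\begin{thm}[Stolz, Jung, F\"uhring]\label{kernel}
Let $x$ lie in the kernel of $\Omega_n(X)\to\mathsf k_n(X)$.
\begin{enumerate}[(a)]
\item An odd multiple of $x$ is represented by a $\PP^2$-bundle.
\item For some $j$, the class $2^jx$ is represented by a $\mathcal P$-manifold.
\end{enumerate}
\end{thm}

We explain how this form follows from the literature. In the spin case, (a) is Stolz's theorem on $\HP^2$-bundles \cite{St}. In the oriented case, let $\widehat{MSO}$ be the fiber of $MSO\to H\Z$, and let
\[
T:MSO\wedge S^4\wedge BG_+\to\widehat{MSO}
\]
be the $\CP^2$-bundle transfer. By \cite[Theorems 2.2 and 2.3]{F2}, $T$ is a split surjection of comodules in mod $2$ homology, and the Adams spectral sequence of its source collapses. Localized at $2$, both spectra are therefore wedges of suspensions of $H\Z$ and $H\Z/2$. Every comodule map between the homologies of such spectra comes from a map of spectra. So $T$ has a $2$-local section, and smashing with $X_+$ gives (a).

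After inverting $2$, the kernel of $\Omega_*\to\mathsf k_*$ is generated by a regular sequence of $\PP^2$-bundles $P_i$ \cite{KS,F2}, and $\mathsf k_*$ is bordism with Baas--Sullivan singularities $P_i$ \cite{Baas,RS,F1}. So a representative of some $2^jx$ is one face of a compact manifold with corners, mapping to $X$, whose other faces are compatibly products with the $P_i$; see \cite[\S2]{Hanke} for the definitions. Let $t_i$ be the collar coordinates of these other faces. Let $\beta$ be a smooth function with $\beta(0)=2$ which decreases, with negative derivative, until it vanishes inside the collar. The hypersurface $\sum_i\beta(t_i)=1$ is bordant over $X$ to the given representative. It is a $\mathcal P$-manifold with $\chi_i=\beta(t_i)$. This gives (b).

Let $\mathcal I_n(X)\subset\Omega_n(X)$ be the set of classes with an invertible PSC representative. It is a subgroup by Proposition \ref{invariance}. Theorem \ref{kernel}, Corollary \ref{generators}(i) and Proposition \ref{P-manifolds} give
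\begin{equation}\label{inclusion}
\ker\bigl(\Omega_n(X)\to\mathsf k_n(X)\bigr)\subset\mathcal I_n(X).
\end{equation}

\begin{lemma}\label{spin}
Let $E^n$ be a closed spin PSC manifold which bounds an oriented manifold. Then $E$ is spin bordant to a reducible manifold.
\end{lemma}

\begin{proof}
The kernel of $\Omega_*^{Spin}\to\Omega_*^{SO}$ is the ideal generated by the non-bounding circle, and it lies in dimensions $8j+1$ and $8j+2$ (\cite{ABP}, \cite[Chapter XI]{Stong}). So we may assume that $n$ is one of these and that $[E]=[N\times S^1]$. Since $E$ is PSC, its index $\alpha(E)=\alpha(N)\alpha(S^1)\in KO_n$ vanishes.

If $n=8j+2$, this forces $\alpha(N)=0$. If $n=8j+1$, then $\alpha(N)\in\Z$ is even. As $2[S^1]=0$, we may subtract from $N$ an even multiple of a manifold of index $1$, and so again assume $\alpha(N)=0$. By Theorem \ref{kernel}(a), and again because $2[S^1]=0$, we may take $N$ to be a $\PP^2$-bundle. Corollary \ref{generators}(ii) completes the proof.
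\end{proof}

\begin{proof}[Proof of Theorem \ref{topology}]
Let $\pi_i$ be the fundamental group of $\Sigma_i$. Use spin bordism for the spin components and oriented bordism for the others. By \eqref{inclusion},
\begin{equation}\label{hypothesis}
[\Sigma_i\to B\pi_i]\in\mathcal I_n(B\pi_i)\quad\text{for all }i,
\end{equation}
and this is all we use about the classes $[\Sigma_i]_\pi$. Choose invertible representatives $E_i\to B\pi_i$, and put $E=\bigsqcup E_i$. Then $E\sqcup\overline E$ is reducible. Moreover $E$ is an oriented boundary, because $\Sigma$ is.

If some component is totally non-spin, call it $\Sigma_1$ and put $C=\emptyset$. Otherwise $E$ is spin, and we let $C$ be a reducible manifold spin bordant to $E$, given by Lemma \ref{spin}. In both cases $\overline E\sqcup C$, with a constant map, represents zero in $\Omega_n(B\pi_1)$. So $\Sigma_1$ is bordant over $B\pi_1$ to $E_1\sqcup\overline E\sqcup C$.

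We now use the bordism theorem of Gromov and Lawson \cite{GL,RS}. It says that a connected spin or totally non-spin manifold of dimension $n\ge5$ is obtained, by surgeries of codimension at least $3$, from any manifold in its bordism class over the classifying space of its fundamental group. Together with Theorem \ref{chernysh}, this gives PSC metrics with
\[
\Sigma_1\sim E_1\sqcup\overline E\sqcup C,\qquad \Sigma_i\sim E_i\quad(i>1).
\]
Hence $\Sigma\sim E\sqcup\overline E\sqcup C$. By Proposition \ref{invariance}, $\Sigma$ is reducible. By Proposition \ref{realize}, it is realizable.
\end{proof}

The necessary conditions are known \cite{Gal,LM}. We include the argument for our definition.

\begin{prop}\label{necessary}
An exterior region $M$ is orientable. Its boundary admits a PSC metric and bounds a compact oriented manifold.
\end{prop}

\begin{proof}
If $M$ is not orientable, its orientation cover is connected and has two ends. Truncate both ends at large spheres, and minimize area in the homology class of one of them. The large spheres are strict barriers. By the maximum principle \cite{SW}, each component of the minimizer either is a component of the lifted boundary or lies in the interior. The homology class is not a combination of components of the lifted boundary. So there is an interior component, and it projects to a stationary varifold in the interior of $M$. This is a contradiction. Truncating $M$ and attaching a disc now gives an oriented null-bordism of $\partial M$.

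In the same way, no hypersurface near a boundary component and homologous to it has negative mean curvature toward infinity. Otherwise it would be a barrier for an interior minimizer. By \cite[Theorem 3.1]{Gal}, a boundary component with no PSC metric would then have a neighborhood foliated by minimal hypersurfaces, which is excluded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
Necessity is Proposition \ref{necessary}. Conversely, let $\Sigma$ be a PSC oriented boundary.

In case (a), $[\Sigma]_\pi$ is a torsion class, because every closed oriented PSC manifold is rationally inessential \cite{OAI}. So it is zero. In case (c), the image of $[\Sigma]_\pi$ under the assembly map is Rosenberg's index, which vanishes for PSC manifolds \cite{RS}. In both cases Theorem \ref{topology} applies.

In case (b), $H_n(B\pi;\Z)$ is generated by the images of the homology of the Sylow subgroups, which are cyclic or generalized quaternion. Their homology vanishes in positive even degrees. In odd degrees, that of a cyclic group is generated by a lens space. For a generalized quaternion group $Q$, the group $H_{4j+3}$ is generated by $S^{4j+3}/Q$. By periodicity, $H_{4j+1}\cong H_1$ is generated by classes from cyclic subgroups. So Corollary \ref{generators}(iii) shows that $\mathcal I_n(B\pi)$ maps onto $H_n(B\pi;\Z)$. With \eqref{inclusion}, this gives $\mathcal I_n(B\pi)=\Omega_n^{SO}(B\pi)$. Thus \eqref{hypothesis} holds, and the proof of Theorem \ref{topology} applies.
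\end{proof}

The same proof covers one more family. A spin lens space of dimension at least $5$ satisfies \eqref{hypothesis} by Corollary \ref{generators}(iii). It bounds, being stably complex of odd dimension. Hence it carries a realizable metric.

Our argument leaves three cases of the question of Dahl and Larsson open in general: horizons of dimension less than $5$, non-spin manifolds with spin universal cover, and PSC manifolds with $[\Sigma]_\pi\neq0$ for which \eqref{hypothesis} is not known. We also do not know whether every PSC metric on $S^n$, $n\ge4$, is realizable.

\end{document}
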